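\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\ph\varphi
\newcommand\ep\varepsilon
\newcommand\de\delta
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\si\sigma
\newcommand\dd\ddagger
\newcommand\Se{\mathcal{S}}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\QM}{QM}
\DeclareMathOperator{\Pos}{Pos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The Fibre Theorem for Sequential Closures]
{An Elementary Proof of the Fibre Theorem for Sequential Closures of Quadratic Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a quadratic module in a commutative $\R$-algebra. Netzer's
fibre theorem produces identities
$$f+\ep q\in M\mbox{ for all }\ep>0$$
from representations of $f$ on the fibres of bounded elements. We give
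a short proof of this theorem in its full generality. The proof
completes a square and sums a geometric series. It needs neither
partitions of unity, nor the Stone-Weierstrass Theorem, nor Jacobi's
Representation Theorem. As an application we verify Netzer's example of
a preordering whose sequential closure is not closed, without using
Schm\"udgen's theorems.
\end{abstract}

\maketitle

\section{Introduction}

Polynomials $f_1,\ldots,f_s\in\R[X_1,\ldots,X_n]$ generate a
preordering $P$, and membership in $P$ certifies nonnegativity on the
set
$$\Se=\{x\in\R^n\mid f_1(x)\geq0,\ldots,f_s(x)\geq0\}.$$
If $\Se$ is compact and $f\geq0$ on $\Se$, then $f+\ep\in P$ for every
$\ep>0$, by Schm\"udgen's Theorem \cite{sch1}. For noncompact sets,
Kuhlmann and Marshall \cite{km} allowed perturbations $f+\ep q$, with a
polynomial $q$ independent of $\ep$. The polynomials $f$ having such
certificates form the \textit{sequential closure} $P^{\dd}$ of $P$ in
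the finest locally convex topology. It is contained in the
\textit{closure} $\overline P$, which governs the moment problem on
$\Se$.

Both cones can be studied by cutting $\Se$ into the fibres of bounded
polynomials. For $\overline P$ this is Schm\"udgen's Fibre Theorem
\cite{sch2}. For $P^{\dd}$ it was done by Kuhlmann, Marshall and
Schwartz, in the case of subsets of cylinders with compact cross section
(\cite{kms}, Theorem 5.3; see \cite{p,ep,ss} for other results on
cylinders). Netzer \cite{n} showed that the two cones can differ. His
main result is a fibre theorem for the sequential closure of an
arbitrary quadratic module in a commutative $\R$-algebra (\cite{n},
Theorem 4.3, with an abstract version in Theorem 4.1; see also
\cite{nt}, Section 5.4).

Netzer's proof, the only one we know of in this generality, extends the
argument of \cite{kms} and has three stages. The representations on the
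fibres are glued by a partition of unity, whose square roots are
approximated by the Stone-Weierstrass Theorem. The resulting error is
controlled by a second partition of unity and a second approximation
(\cite{n}, Proposition 4.2). Finally, the hypothesis of the abstract
version is verified by an archimedean criterion from \cite{jp} and
Jacobi's Representation Theorem \cite{j}.

We prove both versions without these tools. Completing a square moves
all the errors into the algebra of bounded coefficients, so that each
fibre contributes a single lower bound for $f+\ep q$. These bounds are
glued by an explicit identity. The abstract version then supplies its
own hypothesis, by induction on the number of bounded elements. Besides
compactness, we only use that real polynomials in one variable split
into factors of degree at most two.

The theorems and the example in this note are Netzer's; our contribution
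is the proof. Some of its ingredients have been used before. Gluing with
squares as weights goes back to \cite{kms,n}. Our weights are even
powers, of the kind used by Schweighofer in his proof of Putinar's
Theorem (\cite{sw}, see also \cite{a}). Finding a representation with a
denominator and then removing the denominator is a familiar way to prove
the Representation Theorem (\cite{m}, Section 5.4). A related
combination of an iteration with a completed square occurs for
archimedean quadratic modules in \cite{ss}, Section 3.

\section{Notations and Preliminaries}

All algebras are commutative $\R$-algebras with $1$, and homomorphisms
are unital. We write $\sum A^2$ for the sums of squares in an algebra
$A$. A subset $M\subseteq A$ is a \textit{quadratic module} if it
contains $1$ and is closed under addition and under multiplication by
squares. If it is closed under all products of its elements as well, it
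is a \textit{preordering}. The quadratic module and the preordering
generated by $a_1,\ldots,a_s$ are denoted by $\QM(a_1,\ldots,a_s)$ and
$\PO(a_1,\ldots,a_s)$.

For a quadratic module $M$, let $\Se(M)$ be the set of homomorphisms
$A\to\R$ that are nonnegative on $M$, and put
\begin{align*}
M^{\dd}&=\{f\in A\mid \exists q\in A\ \forall\ep>0\ \ f+\ep q\in M\},\\
\overline M&=\{f\in A\mid L(f)\geq0\mbox{ for all linear }
 L\colon A\to\R\mbox{ with }L\geq0\mbox{ on }M\},\\
\Pos(\Se(M))&=\{f\in A\mid \alpha(f)\geq0\mbox{ for all }\alpha\in\Se(M)\}.
\end{align*}
The first two sets are the sequential closure and the closure of $M$
(\cite{cmn}, Section 1), but we only work with the descriptions just
given. They show at once that $\overline M$ is a quadratic module and
that
\begin{equation}\label{chain}
M\subseteq M^{\dd}\subseteq\overline M\subseteq\Pos(\Se(M)).
\end{equation}
One calls $M$ \textit{closed} if $M=\overline M$, and \textit{saturated}
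if $M=\Pos(\Se(M))$. The \textit{$\dd$-property} means
$M^{\dd}=\Pos(\Se(M))$, and the \textit{strong moment property} (SMP)
means $\overline M=\Pos(\Se(M))$.

A \textit{stability map} for $M=\QM(a_1,\ldots,a_s)$ assigns to each
finite dimensional subspace $U\subseteq A$ a finite dimensional subspace
$V\subseteq A$, such that every element of $M\cap U$ can be written as
$\si_0+\si_1a_1+\cdots+\si_sa_s$ with sums $\si_i$ of squares of
elements of $V$. If there is such a map, $M$ is called \textit{stable}.

\section{The Fibre Theorem for Sequential Closures}

We begin with the abstract setting. Let $A,B$ be algebras, $K$ a compact
space, and let
$$\ph\colon B\to A,\qquad B\to C(K,\R),\ b\mapsto\hat b$$
be homomorphisms. Let $M\subseteq A$ be a quadratic module such that for
all $b\in B$
\begin{equation}\tag{$*$}\label{pos}
\hat b>0\mbox{ on }K\ \Longrightarrow\ \ph(b)\in M.
\end{equation}
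When calculating in $A$, we write $b$ instead of $\ph(b)$. For $x\in K$
and a $B$-submodule $W$ of $A$, let $J_x(W)$ consist of the finite sums
of products $cw$, where $w\in W$, $c\in B$ and $\hat c(x)=0$. The
following is \cite{n}, Theorem 4.1, except that $K$ need not be
Hausdorff and $B$ need not separate its points.

\begin{theorem}\label{abstract}
Assume \eqref{pos}, and let $W$ be the $B$-submodule of $A$ generated by
$w_1,\ldots,w_l$. Then
$$\bigcap_{x\in K}\bigl(M+J_x(W)\bigr)\subseteq M^{\dd}.$$
More precisely, if $f\in W$ belongs to the left hand side, then
$$f+\ep(1+w_1^2+\cdots+w_l^2)\in M\mbox{ for all }\ep>0.$$
\end{theorem}

The gluing is done by the next proposition, in which $W$ does not
appear.

\begin{proposition}\label{glue}
Assume \eqref{pos}, and let $g=\si+h$ with $\si\in\sum A^2$ and
$h\in B$. Suppose that for every $x\in K$ there is some $d\in B$ with
$g-d\in M$ and $\hat d(x)>0$. Then $g\in M$.
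\end{proposition}

\begin{proof}
If $K=\emptyset$, then $h\in M$ by \eqref{pos} and we are done.
Otherwise compactness yields $d_1,\ldots,d_k\in B$ with $g-d_j\in M$,
and real numbers $\de,D>0$, such that $\max_j\hat d_j\geq\de$ and all
$|\hat d_j|<D$ on $K$. Put
$$s=\sum_{j=1}^k(1+d_j/D)^{2n},\qquad e=\sum_{j=1}^k(1+d_j/D)^{2n}d_j.$$
Then $sg-e\in M$ and $\hat s>0$. At each point of $K$, all summands of
$\hat e$ are at least $-D$, and one is at least $\de(1+\de/D)^{2n}$. So
we can fix $n$ with $\hat e>0$ on $K$. After dividing $s$ and $e$ by the
same large constant, we also have $0<\hat s<1$.

To remove the factor $s$, let $u=1-s$ and
$$\tau=1+u+\cdots+u^{2N}
=\frac12\Bigl(1+u^{2N}+(1+u)^2\sum_{i=0}^{N-1}u^{2i}\Bigr).$$
This is a sum of squares, and $\tau s=1-u^{2N+1}$. Therefore
$$g=\tau\,(sg-e)+u^{2N+1}\si+\bigl(\tau e+u^{2N+1}h\bigr).$$
The first term belongs to $M$. So does the second, since $u\in M$ by
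\eqref{pos}. From $0<\hat u<1$ on the compact space $K$ we get
$\hat\tau\hat e\geq\min_K\hat e>0$, while $\hat u^{2N+1}\hat h\to0$
uniformly. So for large $N$ the third term belongs to $M$ by
\eqref{pos}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Let $f$ belong to the intersection. Adding $f$ to the generators if
necessary, we can assume $f\in W$. Fix $\ep>0$ and put
$g=f+\ep(1+\sum_iw_i^2)$. Any representation $f=m+\sum_ic_iw_i$ with
$m\in M$ and $c_i\in B$ gives
$$g=m+\ep\sum_{i=1}^l\Bigl(w_i+\frac{c_i}{2\ep}\Bigr)^2+d,
\qquad\mbox{where }d=\ep-\frac1{4\ep}\sum_{i=1}^lc_i^2\in B.$$
As $f\in W$, there is a representation with $m=0$, so
$g\in\sum A^2+\ph(B)$. As $f\in M+J_x(W)$, there is one with all
$\hat c_i(x)=0$, and then $g-d\in M$ and $\hat d(x)=\ep>0$. Proposition
\ref{glue} gives $g\in M$.
\end{proof}

We turn to fibres of bounded elements. Let $M$ be any quadratic module
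in $A$, and let $b=(b_1,\ldots,b_t)\in A^t$ satisfy
\begin{equation}\label{bounds}
b_i-\la_i\in M,\quad \mu_i-b_i\in M\qquad(i=1,\ldots,t)
\end{equation}
with real numbers $\la_i\leq\mu_i$. We take
$$B=\R[T_1,\ldots,T_t],\qquad \ph(T_i)=b_i,\qquad
K=\La:=\prod_{i=1}^t[\la_i,\mu_i],$$
and let $\hat p$ be the polynomial function of $p$ on $\La$. The
polynomials vanishing at $r\in\La$ form the ideal generated by the
$T_i-r_i$, so
$$J_r(W)=(b_1-r_1)W+\cdots+(b_t-r_t)W.$$
We abbreviate $J_r=J_r(A)$. If $M$ is finitely generated, the
\textit{canonical generators} of the fibre-module $M+J_r$ are the given
generators of $M$ and the elements $\pm(b_i-r_i)$.

It remains to check \eqref{pos}. This is a known special case of the
results in \cite{j,jp}, proved in \cite{a} by means of P\'olya's
Theorem. We obtain it from Theorem \ref{abstract} itself.

\begin{proposition}\label{box}
Assume \eqref{bounds}. If $p\in\R[T_1,\ldots,T_t]$ is strictly positive
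on $\La$, then $p(b)\in M$.
\end{proposition}

\begin{proof}
Let $t=1$. Enlarging the interval slightly, we can assume $\la_1<\mu_1$.
With $y=T_1-\la_1$ and $z=\mu_1-T_1$ we have
\begin{equation}\label{prod}
(\mu_1-\la_1)\,yz=y^2z+z^2y,
\end{equation}
so $\QM(y,z)\subseteq\R[T_1]$ is closed under multiplication. Write $p$
as a product of factors that are positive on the interval and are either
of degree at most one or irreducible quadratics. The former are positive
linear combinations of $y$ and $z$, and the latter are sums of squares.
Thus $p\in\QM(y,z)$, and $p(b_1)\in M$.

Now let $t>1$, and choose $\de>0$ with $p>\de$ on $\La$. By induction,
\eqref{pos} holds for $B'=\R[T_1,\ldots,T_{t-1}]$ and
$\La'=\prod_{i<t}[\la_i,\mu_i]$. Let $W$ be the $B'$-module generated by
$1,b_t,\ldots,b_t^n$, where $n=\deg p$. Then $p(b)-\de\in W$, and for
$r\in\La'$ the case of one variable gives
$$p(b)-\de=\bigl(p(r,b_t)-\de\bigr)+\bigl(p(b)-p(r,b_t)\bigr)\in M+J_r(W).$$
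By Theorem \ref{abstract} we have $p(b)-\de+\ep q(b_t)\in M$ for all
$\ep>0$, where $q=1+\sum_{j=0}^nT_t^{2j}$. For small $\ep$, the case of
one variable also gives $\de-\ep q(b_t)\in M$. The sum of these two
elements is $p(b)$.
\end{proof}

We arrive at the main result of \cite{n}, Theorem 4.3 there.

\begin{theorem}\label{main}
Let $M$ be a quadratic module in a commutative $\R$-algebra $A$, and let
$b_1,\ldots,b_t\in A$ satisfy \eqref{bounds}. Then
$$\bigcap_{r\in\La}\bigl(M+J_r(W)\bigr)\subseteq M^{\dd}$$
for each finitely generated $\R[b_1,\ldots,b_t]$-submodule $W$ of $A$.

Suppose moreover that $M$ is finitely generated, and that the modules
$M+J_r$, $r\in\La$, have a common stability map with respect to their
canonical generators. If they are all closed, then
$M^{\dd}=\overline M$. If they are all saturated, then $M$ has the
$\dd$-property.
\end{theorem}

\begin{proof}
The inclusion is Theorem \ref{abstract}, which applies by Proposition
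\ref{box}. The rest follows as in \cite{n}. Let $f\in\overline M$ in the
closed case, and $f\in\Pos(\Se(M))$ in the saturated case. Since
$M\subseteq M+J_r$, we get $f\in M+J_r$ for all $r\in\La$. Let $U$ be a
finite dimensional subspace containing $f$, let $V$ be its image under
the stability map, and let $W$ be the $\R[b_1,\ldots,b_t]$-module
generated by $U$ and all products of two elements of $V$. Then $W$ is
finitely generated. For every $r$ there is a representation of $f$ in
which the coefficients of $\pm(b_i-r_i)$ lie in $W$, so $f\in M+J_r(W)$.
Hence $f\in M^{\dd}$. The reverse inclusions are in \eqref{chain}.
\end{proof}

\begin{remark}
(1) In the last proof, $W$ depends only on $U$. By Theorem
\ref{abstract}, one element $q$ therefore serves for all the $f\in U$
under consideration. This is the uniformity noted in \cite{n}, Remark
4.4 (3), and used there for polynomial optimization.

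(2) A reader who prefers to keep a partition of unity and the
Stone-Weierstrass Theorem can still omit Proposition 4.2 of \cite{n}.
Enlarge $W$, as is done there, so that it contains $f$ and is generated
by squares $a_i$. Fix one representation $f=\sum_ie_ia_i$ with
$e_i\in B$. By compactness, choose finitely many representations
$f=m_j+\sum_ic_{ij}a_i$ with $m_j\in M$, such that the sets
$\{\max_i|\hat c_{ij}|<\ep\}$ cover $K$. For any $p_j\in B$,
$$f+\ep\sum_ia_i=\sum_jp_j^2m_j+
\sum_i\Bigl(\ep+\sum_jp_j^2c_{ij}+\bigl(1-\sum_jp_j^2\bigr)e_i\Bigr)a_i.$$
The coefficients of the $a_i$ are positive on $K$ once the $\hat p_j^2$
are close enough to a partition of unity subordinate to this cover.
\end{remark}

\section{Application to the Counterexample}

In \cite{n}, Section 3, the preordering
$$P=\PO(Y^3,\ Y+X,\ 1-XY,\ 1-X^2)\subseteq\R[X,Y]$$
is shown to have (SMP) but not the $\dd$-property. The proof of (SMP)
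there rests on \cite{sch1,sch2}. We show that Theorem \ref{main} can be
used instead. It applies with $b_1=X$ and $\La=[-1,1]$ to every
quadratic module containing $1-X^2$, because
$2(1\pm X)=(1\pm X)^2+(1-X^2)$.

We need one classical fact (see \cite{pr}, and use \eqref{prod} for
compact intervals). A polynomial in $\R[Y]$ of degree at most $n$ that
is nonnegative on $[a,\infty)$, respectively on $[a,c]$ with $a<c$, has
the form
$$\si_0+\si_1(Y-a),\quad\mbox{respectively}\quad
\si_0+\si_1(Y-a)+\si_2(c-Y),$$
with sums of squares $\si_i$ of degree at most $n$.

\begin{proposition}
The preordering $P$ has (SMP), and $Y\in\overline P\setminus P^{\dd}$.
\end{proposition}

\begin{proof}
We first show $Y\in\overline P$. Fix $\de>0$ and consider
$$p=Y+\de-\de^{-2}(1-\de Y)^{2k}Y^3.$$
For $Y\leq0$ we have $p\geq\de+Y-\de^{-2}Y^3>0$, and on $[0,1/\de]$ the
last term of $p$ tends to $0$ uniformly as $k\to\infty$. So for large
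$k$, Proposition \ref{box} gives $p\in\QM(Y+1,1/\de-Y)$. Since $Y^3$ and
$Y+1=(Y+X)+(1-X)$ lie in $P$, we obtain $Y+\de\in P+\si\cdot(1/\de-Y)$
for some $\si\in\sum\R[Y]^2$. Now use
\begin{align*}
Y+\de&=(Y+X)+(\de-r)-(X-r)&&\mbox{for }r\leq\de,\\
\frac1\de-Y&=\Bigl(\frac1\de-\frac1r\Bigr)+\frac{1-XY}r+(X-r)\frac Yr
&&\mbox{for }r>\de.
\end{align*}
They show $Y+\de\in P+J_r(W)$ for all $r\in[-1,1]$, where
$W=\R[X]+\R[X]\si Y$. By Theorem \ref{main}, $Y+\de\in P^{\dd}$. As
$\de>0$ was arbitrary, $Y\in\overline P$.

It follows that $\overline P$ contains $M=\QM(Y,Y+X,1-XY,1-X^2)$, and
hence $M^{\dd}$. Let $f\geq0$ on $\Se(P)$ have $Y$-degree at most $n$.
The fibre of $\Se(P)$ over $X=r$ is $[-r,\infty)$ for $r\in[-1,0]$ and
$[0,1/r]$ for $r\in(0,1]$. So in both cases
$$f(r,Y)=\si_0+\si_1Y+\si_2(Y+r)+\si_3(1-rY)$$
with $\si_i\in\sum\R[Y]^2$ of degree at most $n$. The element
$\si_0+\si_1Y+\si_2(Y+X)+\si_3(1-XY)$ of $M$ differs from $f$ by a
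multiple of $X-r$ of $Y$-degree at most $n+1$. Theorem \ref{main} with
$W=\sum_{j\leq n+1}\R[X]Y^j$ gives $f\in M^{\dd}\subseteq\overline P$.
This proves (SMP).

Finally suppose $Y+\ep q\in P$ for some $q$ and all $\ep>0$. Here we
follow the degree argument of \cite{n}. In a representation of $Y+\ep q$
all terms are nonnegative on $[-1,0]\times[1,\infty)$. Their leading
coefficients with respect to $Y$ therefore cannot cancel, and their
$Y$-degrees are bounded independently of $\ep$. Setting $X=1$ gives
$$Y+\ep q(1,Y)=\alpha_\ep+Y^3\beta_\ep,$$
where $\alpha_\ep,\beta_\ep\in\R[Y]$ have bounded degree and are
nonnegative on $[-1,1]$. For $\ep\leq1$ the $\alpha_\ep$ are uniformly
bounded on $[0,1]$, so their coefficients converge along some sequence
$\ep\to0$. The limit polynomial is nonnegative on $[-1,1]$ and congruent
to $Y$ modulo $Y^3$. This is impossible, so $Y\notin P^{\dd}$.
\end{proof}

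\end{document}
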